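\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\kmin}{k_{\min}}
\newcommand{\kmed}{k_{\mathrm{med}}}
\newcommand{\kmax}{k_{\max}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}

\begin{document}

\title[A short proof of a Kato-Ponce type inequality]
{A short proof of the Kato-Ponce type inequality for bilinear
pseudo-differential operators of $S_{0,0}$-type on Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Besov spaces, bilinear pseudo-differential operators,
Kato-Ponce type inequality}

\subjclass[2020]{35S05, 42B15, 42B35}

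\begin{abstract}
We give a short, self-contained proof of Shida's Kato-Ponce type inequality
on Besov spaces for bilinear pseudo-differential operators of $S_{0,0}$-type,
for both of his symbol classes and in the full range of exponents.
The tools are integration by parts, Plancherel's theorem, and the inequalities
of H\"older and Young.
\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}

Given a positive function $W$ on $(\R^n)^2$, consider the smooth symbols
$\sigma$ on $(\R^n)^3$ which obey
\begin{equation}\label{symbol}
|\partial_x^\alpha \partial_{\xi_1}^{\beta_1}\partial_{\xi_2}^{\beta_2}
\sigma(x,\xi_1,\xi_2)|
\le C_{\alpha,\beta_1,\beta_2}\,W(\xi_1,\xi_2)
\end{equation}
for all multi-indices $\alpha,\beta_1,\beta_2$.
Write $\la x\ra=(1+|x|^2)^{1/2}$. The two choices
\begin{equation}\label{weights}
W(\xi_1,\xi_2)=\la(\xi_1,\xi_2)\ra^{m}
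\quad\text{and}\quad
W(\xi_1,\xi_2)=\la\xi_1\ra^{m_1}\la\xi_2\ra^{m_2}
\end{equation}
define the classes $BS^m_{0,0}$ and $BS^{(m_1,m_2)}_{0,0}$, respectively.
Such a symbol acts on Schwartz functions $f_1,f_2\in\Sh(\R^n)$ through
\[
T_\sigma(f_1,f_2)(x)=\frac{1}{(2\pi)^{2n}}\int_{(\R^n)^2}
e^{ix\cdot(\xi_1+\xi_2)}\sigma(x,\xi_1,\xi_2)
\widehat{f_1}(\xi_1)\widehat{f_2}(\xi_2)\,d\xi_1d\xi_2 .
\]

A linear operator whose symbol has bounded derivatives of all orders is bounded
on $L^2$, by Calder\'on-Vaillancourt \cite{CV}. The bilinear analogue is false
(B\'enyi-Torres \cite{BT}), and the class $BS^m_{0,0}$ guarantees the
$L^2\times L^2\to L^1$ bound exactly when $m\le -n/2$
(Miyachi-Tomita \cite{MT1}). The classes $BS^{(m_1,m_2)}_{0,0}$ with
$m_1,m_2<0$ and $m_1+m_2=-n/2$ were treated by Kato-Miyachi-Tomita
\cite{KMT1,KMT2} on amalgam spaces, and by Hamada-Shida-Tomita \cite{HST} with
Besov spaces as targets.

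An inequality of Kato-Ponce type \cite{KP} controls the smoothness of a product,
or of $T_\sigma(f_1,f_2)$, by two terms in which the derivatives fall on
different factors. At the critical order, a result of Naibo-Thomson contains
the following.

\begin{thmA}[{\cite[Theorem 1.1]{NT}}]
Assume $\sigma\in BS^{-n/2}_{0,0}$, $s>0$, $0<q\le\infty$,
$1\le p\le2\le p_1,p_2,\wt p_1,\wt p_2\le\infty$ and
$1/p=1/p_1+1/p_2=1/\wt p_1+1/\wt p_2$. Then, on Schwartz functions,
\[
\|T_\sigma(f_1,f_2)\|_{B^s_{p,q}}\lesssim
\|f_1\|_{B^s_{p_1,q}}\|f_2\|_{L^{p_2}}
+\|f_1\|_{L^{\wt p_1}}\|f_2\|_{B^s_{\wt p_2,q}} .
\]
\end{thmA}

Shida strengthened this to the next theorem. Our aim is to give a short proof
of it.

\begin{thm}[{\cite[Theorem 1.1]{S1}}]\label{main1}
For $j=1,2$, let $1\le p\le 2\le p_j,\wt p_j\le\infty$,
$0<q,q_j,\wt q_j\le\infty$ and $s,s_j,\wt s_j\in\R$, with
\begin{gather*}
\frac1p\le\min\Big\{\frac1{p_1}+\frac1{p_2},\
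\frac1{\wt p_1}+\frac1{\wt p_2}\Big\},
\qquad
\frac1q=\frac1{q_1}+\frac1{q_2}=\frac1{\wt q_1}+\frac1{\wt q_2},
\\
s=s_1+s_2=\wt s_1+\wt s_2>-n/2 .
\end{gather*}
Assume one of the following:
\begin{enumerate}
\item $\sigma\in BS^{-n/2}_{0,0}$, $\wt s_1<n/2$ and $s_2<n/2$;
\item $\sigma\in BS^{(m_1,m_2)}_{0,0}$, where $m_1,m_2\in\R$ satisfy
$m_1+m_2=-n/2$, and $\wt s_1<m_1+n/2$, $s_2<m_2+n/2$.
\end{enumerate}
Then all $f_1,f_2\in\Sh(\R^n)$ satisfy
\begin{equation}\label{main-est}
\|T_\sigma(f_1,f_2)\|_{B^s_{p,q}}\lesssim
\|f_1\|_{B^{s_1}_{p_1,q_1}}\|f_2\|_{B^{s_2}_{p_2,q_2}}
+\|f_1\|_{B^{\wt s_1}_{\wt p_1,\wt q_1}}\|f_2\|_{B^{\wt s_2}_{\wt p_2,\wt q_2}} .
\end{equation}
\end{thm}

Apart from the endpoints, the conditions on the smoothness are necessary.
We reprove this as well.

\begin{thm}[{\cite[Theorem 1.2]{S1}}]\label{main2}
For $j=1,2$, let $1\le p,p_j,\wt p_j\le\infty$ and $0<q,q_j,\wt q_j\le\infty$,
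and let $s=s_1+s_2=\wt s_1+\wt s_2$.
\begin{enumerate}
\item If \eqref{main-est} is true for every $\sigma\in BS^{-n/2}_{0,0}$, then
$s\ge-n/2$ and $\min\{s_j,\wt s_j\}\le n/2$, $j=1,2$.
\item If $m_1+m_2=-n/2$ and \eqref{main-est} is true for every
$\sigma\in BS^{(m_1,m_2)}_{0,0}$, then
$s\ge-n/2$ and $\min\{s_j,\wt s_j\}\le m_j+n/2$, $j=1,2$.
\end{enumerate}
\end{thm}

Let us compare our argument with the earlier ones. In \cite{S1}, the symbol is
cut dyadically in $\xi_1,\xi_2$, dyadically in the frequency of $x$, and once
more into unit cubes in $\xi_1,\xi_2$. The pieces are controlled by a pointwise
bound and a square function estimate taken from \cite{HST}, and are summed
separately over three regions. Shida's later paper \cite{S2} proves Besov space
bounds for the multilinear H\"ormander class and all $0<p,p_j\le\infty$, a range
which we do not consider. It keeps these decompositions and the three regions,
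and adds Fourier series expansions and embeddings of Wiener amalgam spaces.

Here the only frequency decomposition is the one which defines the Besov norms.
We insert a cutoff in $x$ into the trilinear form of $T_\sigma$. On the Fourier
side the form then has a smooth kernel, decaying rapidly in the sum of the three
frequencies, and it is dominated by a triple convolution. This replaces the unit
cubes, the square function estimate and the decomposition in the frequency of
$x$. The outcome is one estimate, Lemma \ref{key}, valid for every triple of
dyadic blocks. A single summation then covers both symbol classes and all
$0<q\le\infty$.

Several of the ingredients come from earlier work. Localization in $x$ and
integration by parts against a polynomial weight are familiar from proofs of the
Calder\'on-Vaillancourt theorem; see Coifman-Meyer \cite{CM}, Hwang \cite{Hwang},
and \cite{BT} for bilinear operators. The use of a general weight $W$ and of
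local $L^2$ norms follows \cite{KMT1,KMT2}, which build on Boulkhemair
\cite{Bou}. The Cauchy-Schwarz argument which pays only for the smallest
frequency support appears, for sums over unit cubes, in \cite[Lemma 3.6]{MT2},
\cite[Lemma 3.3]{HST} and \cite{KMT1,S1,S2}. The test functions for Theorem
\ref{main2} are the modulated bumps of \cite{S1}. None of the results of these
papers is used in the proofs.

Section \ref{sec2} fixes the notation, and Section \ref{sec3} contains the
estimate for dyadic blocks. Theorem \ref{main1} is deduced in Section
\ref{sec4}, and Theorem \ref{main2} is proved in Section \ref{sec5}.

%=====================================================================
\section{Preliminaries}\label{sec2}

We write $A\lesssim B$ if $A\le CB$, and $A\approx B$ if also $B\lesssim A$.
The constant $C$ may depend on $n$, the exponents, the fixed cutoff functions and
the constants in \eqref{symbol}. Our Fourier transform is
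$\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and $\psi(D)$ is the Fourier
multiplier with symbol $\psi$.

Fix an even $\psi_0\in C_c^\infty(\R^n)$ which equals $1$ for $|\xi|\le1$ and $0$
for $|\xi|\ge2$. Put $\psi_k(\xi)=\psi_0(2^{-k}\xi)-\psi_0(2^{1-k}\xi)$ for
$k\ge1$, and $\psi_k=0$ for $k<0$. Then $\sum_k\psi_k=1$, and the operators
$\psi_k(D)$ are uniformly bounded on $L^p$, $1\le p\le\infty$. The Besov
quasi-norm is
\[
\|f\|_{B^s_{p,q}}
=\big\|\{2^{ks}\|\psi_k(D)f\|_{L^p}\}_{k\in\Z}\big\|_{\ell^q}.
\]
For $k\ge0$, let $\wt\psi_k=\psi_{k-1}+\psi_k+\psi_{k+1}$ and
$\Omega_k=\supp\wt\psi_k$. The function $\wt\psi_k$ equals $1$ on $\supp\psi_k$,
and each of its derivatives is bounded uniformly in $k$. On $\Omega_k$ we have
$\la\xi\ra\approx2^k$; in particular $|\Omega_k|\lesssim2^{kn}$. On
$\Omega_{k_1}\times\Omega_{k_2}$, the two weights in \eqref{weights} are
comparable to
\[
W_{k_1,k_2}=2^{m\max\{k_1,k_2\}}
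\quad\text{and}\quad
W_{k_1,k_2}=2^{k_1m_1+k_2m_2},
\]
respectively.

If $\delta>0$ and $\rho=\{2^{-\delta|k|}\}_{k\in\Z}$, then
\begin{equation}\label{conv}
\|\rho*c\|_{\ell^q}\lesssim\|c\|_{\ell^q},\qquad 0<q\le\infty .
\end{equation}
Indeed, for $t=\min\{1,q\}$ the functional $\|\cdot\|_{\ell^q}^t$ is subadditive
and translation invariant, so that
$\|\rho*c\|_{\ell^q}^t\le\sum_k\rho_k^t\|c\|_{\ell^q}^t$.

%=====================================================================
\section{Key lemma}\label{sec3}

For integers $k_0,k_1,k_2\ge0$, let $\kmin\le\kmed\le\kmax$ be the same three
numbers in increasing order. We abbreviate $f_{j,k}=\psi_k(D)f_j$.

\begin{lem}\label{key}
Let $\sigma$ satisfy \eqref{symbol} with one of the weights \eqref{weights}.
Let $1\le p\le2\le p_1,p_2\le\infty$, $1/p\le1/p_1+1/p_2$ and $N\ge0$. Then
\[
\|\psi_{k_0}(D)T_\sigma(f_{1,k_1},f_{2,k_2})\|_{L^p}
\lesssim
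\frac{2^{\kmin n/2}\,W_{k_1,k_2}}{2^{N(\kmax-\kmed)}}\,
\|f_{1,k_1}\|_{L^{p_1}}\|f_{2,k_2}\|_{L^{p_2}},
\]
uniformly in $k_0,k_1,k_2\ge0$ and $f_1,f_2\in\Sh(\R^n)$.
\end{lem}

\begin{proof}
Set $M=2^{-N(\kmax-\kmed)}W_{k_1,k_2}$ and $1/p_0=1-1/p$. Take
$f_0\in\Sh(\R^n)$ and put $g_j=f_{j,k_j}$ for $j=0,1,2$. Since $\psi_{k_0}$ is
even and $\|g_0\|_{L^{p_0}}\lesssim\|f_0\|_{L^{p_0}}$, duality reduces the lemma
to
\begin{equation}\label{trilinear}
\Big|\int_{\R^n}T_\sigma(g_1,g_2)\,g_0\,dx\Big|
\lesssim 2^{\kmin n/2}M\prod_{j=0}^2\|g_j\|_{L^{p_j}} .
\end{equation}
Fix $\chi\in C_c^\infty(\R^n)$ with $\int\chi=1$. The integral in
\eqref{trilinear} equals $\int J(z)\,dz$, where
\[
J(z)=\int_{\R^n}\chi(x-z)\,T_\sigma(g_1,g_2)(x)\,g_0(x)\,dx .
\]

\medskip
\noindent
{\it Estimate for $J(z)$.}
With $w(x)=\la x\ra^{-2n}$, we claim that
\begin{equation}\label{local}
|J(z)|\lesssim 2^{\kmin n/2}M\prod_{j=0}^2\|w(\cdot-z)g_j\|_{L^2}.
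\end{equation}
Translating $\sigma$ and the $g_j$ in $x$ changes neither the constants in
\eqref{symbol} nor the supports of the $\widehat{g_j}$, so we may take $z=0$.
Write $\xi=(\xi_0,\xi_1,\xi_2)$ and $\eta=\xi_0+\xi_1+\xi_2$. As
$\widehat{g_j}=\wt\psi_{k_j}\widehat{g_j}$, Fourier inversion for $g_0$ gives
\begin{equation}\label{J0}
J(0)=\frac1{(2\pi)^{3n}}\int_{(\R^n)^3}K(\xi)
\prod_{j=0}^2\widehat{g_j}(\xi_j)\,d\xi,
\end{equation}
where
\[
K(\xi)=\Big(\prod_{j=0}^2\wt\psi_{k_j}(\xi_j)\Big)
\int_{\R^n}e^{ix\cdot\eta}\chi(x)\sigma(x,\xi_1,\xi_2)\,dx .
\]
The kernel $K$ is smooth and supported in
$\Omega=\Omega_{k_0}\times\Omega_{k_1}\times\Omega_{k_2}$. Each $\xi$-derivative
of the last integral is a linear combination of terms
\[
\int_{\R^n}e^{ix\cdot\eta}\,x^\alpha\chi(x)\,
\partial_{\xi_1}^{\beta_1}\partial_{\xi_2}^{\beta_2}\sigma(x,\xi_1,\xi_2)\,dx .
\]
By \eqref{symbol} and integration by parts in $x$, these are
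$O(W_{k_1,k_2}\la\eta\ra^{-N-n-1})$ on $\Omega$. Moreover, each $\xi_j$ is $\eta$
minus the other two frequencies, so on $\Omega$ we have
$2^{\kmax}\lesssim\la\eta\ra+2^{\kmed}\lesssim\la\eta\ra2^{\kmed}$.
Hence, for every multi-index $\gamma$,
\begin{equation}\label{kernel}
|\partial_\xi^\gamma K(\xi)|
\le C_\gamma M\la\eta\ra^{-n-1}\mathbf 1_\Omega(\xi).
\end{equation}

In \eqref{J0}, substitute $\widehat{g_j}=(I-\Delta_{\xi_j})^n\widehat{wg_j}$ and
move the three differential operators onto $K$. With
$G_j=\mathbf 1_{\Omega_{k_j}}|\widehat{wg_j}|$, the bound \eqref{kernel} yields
\[
|J(0)|\lesssim M\int_{\R^n}\la\eta\ra^{-n-1}(G_0*G_1*G_2)(\eta)\,d\eta
\lesssim M\|G_0*G_1*G_2\|_{L^\infty}.
\]
Label the indices $0,1,2$ as $a,b,c$ so that $k_a=\kmin$. The inequalities of
Young and Cauchy-Schwarz give
\[
\|G_0*G_1*G_2\|_{L^\infty}
\le\|G_a\|_{L^1}\|G_b\|_{L^2}\|G_c\|_{L^2}
\le|\Omega_{\kmin}|^{1/2}\prod_{j=0}^2\|G_j\|_{L^2},
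\]
and \eqref{local} follows from Plancherel's theorem.

\medskip
\noindent
{\it Integration in $z$.}
The assumptions say that $p_0,p_1,p_2\ge2$ and
$\theta=1/p_0+1/p_1+1/p_2\ge1$. Thus the exponents $r_j=\theta p_j$ satisfy
$\sum_j1/r_j=1$ and $1\le p_j/2\le r_j/2\le\infty$. Since
$w^2\in L^1\cap L^\infty$, convolution with $w^2$ maps $L^{p_j/2}$ to
$L^{r_j/2}$ by Young's inequality. Now
$\|w(\cdot-z)g_j\|_{L^2}^2=(w^2*|g_j|^2)(z)$, so H\"older's inequality shows that
\[
\int_{\R^n}\prod_{j=0}^2\|w(\cdot-z)g_j\|_{L^2}\,dz
\le\prod_{j=0}^2\big\|w^2*|g_j|^2\big\|_{L^{r_j/2}}^{1/2}
\lesssim\prod_{j=0}^2\|g_j\|_{L^{p_j}} .
\]
Together with \eqref{local}, this proves \eqref{trilinear}.
\end{proof}

%=====================================================================
\section{Proof of Theorem \ref{main1}}\label{sec4}

The series $T_\sigma(f_1,f_2)=\sum_{k_1,k_2\ge0}T_\sigma(f_{1,k_1},f_{2,k_2})$
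converges absolutely in $L^\infty$, because
$W(\xi_1,\xi_2)\widehat{f_1}(\xi_1)\widehat{f_2}(\xi_2)$ is integrable. Therefore
\[
\|T_\sigma(f_1,f_2)\|_{B^s_{p,q}}\lesssim\|U\|_{\ell^q}+\|\wt U\|_{\ell^q},
\]
where, for $k_0\ge0$,
\[
U_{k_0}=\sum_{k_1\ge k_2\ge0}2^{k_0s}
\|\psi_{k_0}(D)T_\sigma(f_{1,k_1},f_{2,k_2})\|_{L^p},
\]
and $\wt U_{k_0}$ is the same sum over $k_2\ge k_1\ge0$. We shall bound
$\|U\|_{\ell^q}$ by the first term on the right of \eqref{main-est}, using only
the conditions on the exponents without tildes. Exchanging the indices $1$ and
$2$, and using the exponents with tildes, then bounds $\|\wt U\|_{\ell^q}$ by the
second term.

Put
\begin{equation}\label{mu}
\mu=n/2\ \text{ in case (1)},\qquad \mu=m_2+n/2=-m_1\ \text{ in case (2)}.
\end{equation}
In both cases $s_2<\mu$, and $W_{k_1,k_2}=2^{-\mu(k_1-k_2)-k_2n/2}$ for
$k_1\ge k_2$. Define
\[
a_k=2^{ks_1}\|f_{1,k}\|_{L^{p_1}},\qquad
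b_k=2^{ks_2}\|f_{2,k}\|_{L^{p_2}},\qquad k\in\Z .
\]
We apply Lemma \ref{key} with $N=2|s|+n/2$. Since
$k_0s-k_1s_1-k_2s_2=s(k_0-k_1)+s_2(k_1-k_2)$, it gives
\[
U_{k_0}\lesssim\sum_{k_1\ge k_2\ge0}
2^{-E}\,2^{-(\mu-s_2)(k_1-k_2)}a_{k_1}b_{k_2},
\]
where
\[
E=s(k_1-k_0)+\frac n2(k_2-\kmin)+N(\kmax-\kmed).
\]
We have $E\ge(s+n/2)|k_0-k_1|$. This follows from the choice of $N$, because
\[
E=
\begin{cases}
s(k_1-k_0)+N|k_1-k_0| &\text{if } k_0\ge k_2,\\
(s+n/2)(k_1-k_0)+(N-n/2)(k_1-k_2) &\text{if } k_0<k_2 .
\end{cases}
\]
Hence, with $\delta=\min\{s+n/2,\ \mu-s_2\}>0$ and $\rho_k=2^{-\delta|k|}$,
\[
U_{k_0}\lesssim\sum_{k_1\in\Z}\rho_{k_0-k_1}\,a_{k_1}\,(\rho*b)_{k_1}.
\]
Using \eqref{conv}, H\"older's inequality, and \eqref{conv} again, we conclude
that
\[
\|U\|_{\ell^q}
\lesssim\|a\cdot(\rho*b)\|_{\ell^q}
\le\|a\|_{\ell^{q_1}}\|\rho*b\|_{\ell^{q_2}}
\lesssim\|f_1\|_{B^{s_1}_{p_1,q_1}}\|f_2\|_{B^{s_2}_{p_2,q_2}} .
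\]
This proves Theorem \ref{main1} in both cases. \qed

%=====================================================================
\section{Proof of Theorem \ref{main2}}\label{sec5}

Suppose that $h\in\Sh(\R^n)$ and $\supp\widehat h\subset\{|\xi-v|\le2\}$. For
$1\le p\le\infty$ we have, uniformly in $v\in\R^n$,
\begin{equation}\label{bump}
\|h\|_{B^s_{p,q}}\approx\la v\ra^s\|h\|_{L^p}\gtrsim\la v\ra^s|h(0)| .
\end{equation}
The first relation holds because $\psi_k(D)h$ vanishes except for boundedly many
$k$, all with $2^k\approx\la v\ra$. The second is H\"older's inequality applied
to the convolution $h=\psi_0((D-v)/2)h$.

Each weight in \eqref{weights} belongs to the class it defines, so we may take
$\sigma=W$. Choose $\phi\in\Sh(\R^n)\setminus\{0\}$ with $\widehat\phi\ge0$
supported in the unit ball, and let $f_j(x)=e^{ix\cdot v_j}\phi(x)$ with
$v_1,v_2\in\R^n$. The Fourier transform of $h=T_W(f_1,f_2)$ is smooth and
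supported in $\{|\xi-v_1-v_2|\le2\}$, and
\[
h(0)=\frac1{(2\pi)^{2n}}\int_{(\R^n)^2}W(v_1+\xi_1,v_2+\xi_2)
\widehat\phi(\xi_1)\widehat\phi(\xi_2)\,d\xi_1d\xi_2\approx W(v_1,v_2).
\]
Applying \eqref{bump} to $h$, $f_1$ and $f_2$, we see that \eqref{main-est}
forces
\[
\la v_1+v_2\ra^sW(v_1,v_2)\lesssim
\la v_1\ra^{s_1}\la v_2\ra^{s_2}+\la v_1\ra^{\wt s_1}\la v_2\ra^{\wt s_2}.
\]
Now let $|v|\to\infty$. The choice $(v_1,v_2)=(v,-v)$ gives $-n/2\le s$. With
$\mu$ as in \eqref{mu} we have $W(v,0)=\la v\ra^{-\mu}$, so the choice $(v,0)$
gives
\[
s-\mu\le\max\{s_1,\wt s_1\}=s-\min\{s_2,\wt s_2\},
\]
that is, $\min\{s_2,\wt s_2\}\le\mu$. The choice $(0,v)$ gives the condition on
$\min\{s_1,\wt s_1\}$ in the same way. \qed

%=====================================================================
\end{document}
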